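\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\il}[1]{\text{\textbf{IL}\textsf{#1}}}

\title{Complexity of the interpretability logic \il{}, without models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Mikec, Pakhomov and Vukovi\'c that the interpretability logic \il{} is decidable in polynomial space. The proof rests on one lemma, obtained from the axioms of \il{} by propositional reasoning. It needs neither Veltman models and their completeness theorem, nor cut elimination. With the lower bound of Bou and Joosten, it follows that \il{} is \texttt{PSPACE}--complete.
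\end{abstract}

\section*{Introduction}

Since the work of Ladner \cite{ladner}, many modal logics have turned out to be \texttt{PSPACE}--complete. Among them are the provability logic \textbf{GL} (see \cite{chagrov-rybakov}) and its polymodal extension \textbf{GLP}, for which the upper bound is due to Shapirovsky \cite{shapirovsky}.

Visser's logic \il{} \cite{visser} adds to \textbf{GL} a binary modality $\rhd$ for relative interpretability. Bou and Joosten \cite{bou-joosten} showed that \il{} is \texttt{PSPACE}--hard, and Mikec, Pakhomov and Vukovi\'c \cite{mpv} supplied the matching upper bound. Their algorithm searches for a Veltman model by means of three mutually recursive procedures. Its correctness depends on the completeness theorem of de~Jongh and Veltman \cite{dejongh-veltman} and on two constructions that glue models together. Its termination is proved by following auxiliary formulas $A\rhd\bot$ through the calls. Mikec \cite{mikec} later treated \il{W} and \il{P}, again with Veltman semantics. There are also sequent calculi for \il{} \cite{sasaki,hss}, but proof search in them rests on a cut elimination theorem.

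We prove the upper bound directly from the axioms. Given a suitable finite set $\Gamma$ of formulas, we ask which of its subsets have the form $T\cap\Gamma$, where $T$ is a set containing \il{} and closed under its rules. Reading $A\rhd B$ as a statement of relative consistency reduces this question about a subset to the same question about \emph{strictly larger} subsets. So one recursive procedure suffices, and the bound on its depth is immediate.

Several ingredients have precedents. The recursive search follows the general plan of \cite{mpv}, and L\"ob's principle drives it as in the decision method for \textbf{GL} in \cite[Chapter~10]{boolos}. The sets $T_i$ in the first half of our lemma come from the critical successors of \cite{dejongh-veltman}; the closure of such sets under the rules was noted by Goris, B\'ilkov\'a, Joosten and Mikec \cite[Section~3]{labels}. The second half defines truth in terms of provability, in the manner of Kleene's slash \cite{kleene}. It is the syntactic counterpart of attaching a new root to a family of models, as is done in \cite{mpv}.

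\section{Preliminaries}

Formulas are built from propositional variables and $\bot$ by the binary connectives $\to$ and $\rhd$. We write $\neg A$ for $A\to\bot$ and define $\wedge$ and $\vee$ classically. As in \cite{mpv}, $\Box A$ stands for $\neg A\rhd\bot$ and $\Diamond A$ for $\neg(A\rhd\bot)$. Thus $\neg\Box A$ and $\Diamond\neg A$ are the same formula. The axioms of \il{} are the classical tautologies and the formulas
\begin{itemize}
\item[(K)] $\Box(A\to B)\to(\Box A\to\Box B)$;
\item[(L)] $\Box(\Box A\to A)\to\Box A$;
\item[(J1)] $\Box(A\to B)\to(A\rhd B)$;
\item[(J2)] $(A\rhd B)\wedge(B\rhd C)\to(A\rhd C)$;
\item[(J3)] $(A\rhd C)\wedge(B\rhd C)\to((A\vee B)\rhd C)$;
\item[(J4)] $(A\rhd B)\to(\Diamond A\to\Diamond B)$;
\item[(J5)] $\Diamond A\rhd A$.
\end{itemize}
Its rules are modus ponens and necessitation (from $A$ infer $\Box A$).

A \textit{theory} is a set of formulas that contains all the axioms and is closed under both rules. It need not be consistent or closed under substitution. The least theory is \il{} itself, and any intersection of theories is a theory (the empty intersection being the set of all formulas). Every theory $T$ is closed under \textit{L\"ob's rule}: if $(\Box A\to A)\in T$, then $\Box A\in T$ by necessitation and (L), and so $A\in T$.

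An \textit{atom} is a variable or a formula of the form $A\rhd B$. A \textit{valuation} $v$ assigns arbitrary truth values to the atoms and is extended to all formulas by the truth tables. We write $v\models A$ if $A$ is true under $v$, and similarly for sets of formulas. By propositional compactness, if $T$ is a theory and $A\notin T$, then there is a valuation $v$ with $v\models T$ and $v\not\models A$.

\section{\texttt{PSPACE} algorithm}

Let $\delta$ be the input formula, let $\eta_1,\dots,\eta_n$ be its subformulas (including $\delta$), and put
\[\Gamma=\{\eta_1,\dots,\eta_n,\neg\eta_1,\dots,\neg\eta_n\}.\]
Every atom occurring in a member of $\Gamma$ belongs to $\Gamma$, and if $A\rhd B\in\Gamma$, then $A$ and $B$ are among the $\eta_i$. A \textit{trace} is a set of the form $T\cap\Gamma$, where $T$ is a theory. Since \il{} is the least theory, $\delta$ is provable if and only if it belongs to every trace. It therefore suffices to recognize traces.

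Let $X\subseteq\Gamma$ and $\varphi\in\Gamma\setminus X$. A \textit{witness} for $(X,\varphi)$ consists of a valuation $v$ and sets $Y_1,\dots,Y_n\subseteq\Gamma$ such that:
\begin{itemize}
\item[(a)] $v\models X$ and $v\not\models\varphi$;
\item[(b)] $X\cup\{\varphi\}\subseteq Y_i$ for every $i$;
\item[(c)] for each $A\rhd B\in\Gamma$, we have $v\models A\rhd B$ if and only if every $Y_i$ that contains $\neg B$ contains $\neg A$.
\end{itemize}
The algorithm is the following recursive procedure.
\begin{quote}
\textit{Accept $X\subseteq\Gamma$ if and only if, for every $\varphi\in\Gamma\setminus X$, there is a witness for $(X,\varphi)$ all of whose sets $Y_i$ are accepted.}
\end{quote}

\begin{lemma}\label{main}
For $X\subseteq\Gamma$ and $\varphi\in\Gamma\setminus X$, these two statements are equivalent:
\begin{enumerate}
\item some theory includes $X$ and does not contain $\varphi$;
\item there is a witness for $(X,\varphi)$ all of whose sets $Y_i$ are traces.
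\end{enumerate}
\end{lemma}

\begin{proof}
$(1\Rightarrow2)$ Let $T$ be such a theory. By L\"ob's rule, $(\Box\varphi\to\varphi)\notin T$. So there is a valuation $v$ with $v\models T$, $v\models\Box\varphi$ and $v\not\models\varphi$, and (a) holds. Write $A\preceq B$ for $v\models A\rhd B$. Since $v\models T$, the relation $\preceq$ is transitive by (J2), and $A\preceq B$ whenever $A\to B$ is a tautology, by necessitation and (J1). Put
\[T_i=\{A:\neg A\preceq\eta_i\},\qquad Y_i=T_i\cap\Gamma.\]

If $v\models\Box A$, then $\neg A\preceq\bot\preceq\eta_i$, so $A\in T_i$. This applies to $\varphi$ and, by necessitation, to every $A\in T$. Hence (b) holds and $T_i$ contains the axioms. Moreover, $T_i$ is closed under both rules:
\begin{align*}
A,\ A\to B\in T_i&\quad\Longrightarrow\quad \neg B\preceq\neg A\vee\neg(A\to B)\preceq\eta_i &&\text{by (J3)},\\
A\in T_i&\quad\Longrightarrow\quad \neg\Box A=\Diamond\neg A\preceq\neg A\preceq\eta_i &&\text{by (J5)}.
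\end{align*}
So $T_i$ is a theory and $Y_i$ is a trace.

After cancelling double negations, (c) says that $A\preceq B$ if and only if $B\preceq\eta_i$ implies $A\preceq\eta_i$ for every $i$. From left to right this is transitivity. From right to left, take $\eta_i=B$.

\medskip
$(2\Rightarrow1)$ Take such a witness, and write $Y_i=T_i\cap\Gamma$ with $T_i$ a theory. By (c), the equivalence
\begin{equation}\label{truth}
v\models A\rhd B\quad\Longleftrightarrow\quad\text{every $T_i$ that contains $\neg B$ contains $\neg A$}
\end{equation}
holds when $A\rhd B\in\Gamma$. The values of $v$ on atoms outside $\Gamma$ do not affect (a)--(c), so we may reset them to make (\ref{truth}) hold for all $A$ and $B$. Let $U$ be the theory $T_1\cap\dots\cap T_n$. Applied to $\neg A\rhd\bot$, the equivalence (\ref{truth}) gives
\begin{equation}\label{box}
v\models\Box A\quad\Longleftrightarrow\quad A\in U.
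\end{equation}
Now put
\[T=\{A\in U: v\models A\}.\]
By (a) and (b), $X\subseteq T$ and $\varphi\notin T$. The set $T$ is closed under modus ponens, and by (\ref{box}) under necessitation. All axioms belong to $U$, so it remains to see that they are true under $v$. For tautologies this is automatic.
\begin{itemize}
\item By (\ref{box}), axioms (K) and (L) say that $U$ is closed under modus ponens and L\"ob's rule.
\item (J1) is true because a theory containing $A\to B$ and $\neg B$ contains $\neg A$.
\item (J2) is true because the right side of (\ref{truth}) is a transitive relation. Axiom (J4) is propositionally equivalent to (J2) with $C=\bot$.
\item (J3) is true because a theory containing $\neg A$ and $\neg B$ contains $\neg(A\vee B)$.
\item (J5) is true because a theory containing $\neg A$, that is $A\to\bot$, contains $A\rhd\bot$ by necessitation and (J1), and hence contains $\neg\Diamond A$.\qedhere
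\end{itemize}
\end{proof}

\begin{theorem}[Mikec, Pakhomov and Vukovi\'c]\label{upper}
Provability in \il{} is decidable in polynomial space.
\end{theorem}

\begin{proof}
Theories are closed under intersection, so $X\subseteq\Gamma$ is a trace if and only if statement~1 of Lemma~\ref{main} holds for every $\varphi\in\Gamma\setminus X$. By (b), the sets $Y_i$ of a witness are strictly larger than $X$. Hence, by the lemma and induction on $|\Gamma\setminus X|$, the procedure accepts exactly the traces. For the same reason, at most $|\Gamma|+1\le 2n+1$ calls are active at any time.

Only the values of $v$ on the atoms in $\Gamma$ matter, so a candidate for a witness is a string of $O(n^2)$ bits. A call runs through all $\varphi$ and all candidates, one at a time. It tests (a)--(c) in polynomial time and, if they hold, calls itself on $Y_1,\dots,Y_n$ in turn, reusing space. The whole recursion stack thus occupies $O(n^3)$ bits.

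Finally, run the procedure on each $X\subseteq\Gamma\setminus\{\delta\}$, again reusing space. The formula $\delta$ is provable if and only if none of these sets is accepted.
\end{proof}

For the lower bound we quote, as \cite{mpv} does, the theorem of Bou and Joosten \cite{bou-joosten}: provability in \il{} is \texttt{PSPACE}--hard, even for formulas without variables.

\begin{corollary}
Provability in \il{} is \texttt{PSPACE}--complete.
\end{corollary}

A small change gives Mikec's upper bound \cite{mikec} for \il{P}, which has the additional axiom (P): $(A\rhd B)\to\Box(A\rhd B)$. Require theories to contain (P), and add to the right sides of (c) and (\ref{truth}) the condition that $A\rhd B$ itself belongs to every $Y_i$, respectively every $T_i$. In the first half of the lemma, $v\models A\rhd B$ implies $v\models\Box(A\rhd B)$, and hence $A\rhd B\in T_i$, as required. In the second half, (\ref{box}) still holds because $U$ is closed under necessitation, and it makes (P) true. In (J1)--(J3) and (J5), the conclusion meets the added condition because any true premises now belong to the theory $U$. The rest of the proof is unchanged. We do not know whether \il{W} or \il{M} admits an equally short treatment.

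\end{document}
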